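\documentclass[a4paper]{amsart}
\title{A short proof of the higher matrix-tree theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThPrime}{Theorem \ref{Th:Main}$'$}
\newtheorem*{ThOne}{Theorem \ref{Th:Main} for $k=1$}
\newtheorem*{ThEven}{Theorem \ref{Th:Main} for $k$ even}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Real}{\mathbb R}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Yu.\,Burman, A.\,Ploskonosov and
A.\,Trofimova for the determinant of a linear combination of nested
commutators of reflections. A degree count reduces it to the rule
$\det AB=\det A\det B$ for square matrices. The same argument gives the
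Pfaffian and the characteristic polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

Kirchhoff's theorem of 1847 \cite{Kirchhoff} says that a principal minor
of the Laplacian matrix of a graph counts its spanning trees. G.\,Masbaum
and A.\,Vaintrob \cite{MV} discovered a skew-symmetric counterpart, in
which a Pfaffian counts, with signs, trees made of triangles. The first
matrix is built from reflections and the second from their commutators.
Starting from this observation, Burman, Ploskonosov and Trofimova
\cite[Theorem 1.3]{BPT} computed the determinant of any linear combination
of nested commutators of $k$ reflections in $\Real^n$. Their formula was
later extended to characteristic polynomials and to arbitrary operators of
rank $1$ \cite{Burman,BPT2}.

The proofs in \cite{BPT,Burman} expand a wedge product into a sum over
tuples of multi-indices, sort the tuples, and assemble the resulting
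signed sums over permutations into determinants. The Pfaffian version in
\cite{BPT} requires, in addition, a cancellation of graphs and their
decomposition into matchings. The proof given here (see Theorem
\ref{Th:Main}) has none of these steps. The operator is a linear
combination of matrices of rank $1$, and the formula has degree $n$ in the
coefficients. It is therefore enough to check it when only $n$
coefficients are present. But then the sum has at most one term, and the
operator is a product of three square matrices. We use no result of
\cite{BPT}, no exterior algebra, and no summation formula for minors.

The ingredients are classical; the point of this note is that they
suffice. Lemma \ref{Lm:Comm}, stated without proof in \cite{BPT}, is the
Dynkin--Specht--Wever expansion of a Lie bracket (see \cite{Reutenauer}).
After this expansion the theorem is a weighted Cauchy--Binet formula, and
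its Pfaffian version is a form of the minor summation formula \cite{IW}.
Quoting these formulas would only move the work elsewhere. Reading a
coefficient off a product of square matrices is the familiar way to find
the mixed discriminant of rank $1$ matrices, cf.\
\cite[Section 2]{Gurvits} and \cite[Example 1.30]{Yan}. For another proof
of Kirchhoff's theorem by comparison of coefficients see \cite{Zernik}.

\section{General theorems}\label{Sec:General}

Let $f_1,\dots,f_n$ be an orthonormal basis of a Euclidean space $V$. We
write vectors as columns in this basis, and $\vol(b_1,\dots,b_n)$ is the
determinant of the matrix with columns $b_1,\dots,b_n$. Fix unit vectors
$e_1,\dots,e_N\in V$ and the reflections $s_i=I-2e_ie_i^T$.

Let $k\ge2$. A sequence $j=(j_1,\dots,j_k)\in\{1,\dots,N\}^k$ will be
called a {\em path} from $j_1$ to $j_k$. Give every path a weight $w_j$
from a commutative associative real algebra, and put
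\begin{equation*}
P_w^{(k)}=\sum_j w_j\,[s_{j_k},[\dots,[s_{j_2},s_{j_1}]\dots]].
\end{equation*}
The cycle $\tau_\ell=(1\,2\dots\ell)$ acts on paths and on arrays of
weights by
\begin{equation*}
j\tau_\ell=(j_2,\dots,j_\ell,j_1,j_{\ell+1},\dots,j_k),\qquad
(\tau_\ell w)_j=w_{j\tau_\ell}.
\end{equation*}
Define the arrays $u$ and $c$ by
\begin{equation}\label{Eq:DefU}
u=(-2)^k(1-\tau_k)\cdots(1-\tau_2)\,w,\qquad
c_j=u_j\,(e_{j_1},e_{j_2})\cdots(e_{j_{k-1}},e_{j_k}).
\end{equation}

\begin{lemma}\label{Lm:Comm}
For noncommuting variables $y_1,\dots,y_N$ one has
\begin{equation*}
(-2)^k\sum_j w_j\,[y_{j_k},[\dots,[y_{j_2},y_{j_1}]\dots]]
=\sum_j u_j\,y_{j_k}\cdots y_{j_1}.
\end{equation*}
\end{lemma}

\begin{proof}
Remove the brackets from the inside out. At step $\ell=2,\dots,k$ the
innermost bracket is
$[y_{j_\ell},\,y_{j_{\ell-1}}\cdots y_{j_1}]
=y_{j_\ell}\cdots y_{j_1}-y_{j_{\ell-1}}\cdots y_{j_1}y_{j_\ell}$.
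The change $j\mapsto j\tau_\ell$ of the summation index turns the second
word into the first one and does not affect the outer brackets. So this
step applies $1-\tau_\ell$ to the current array of weights.
\end{proof}

Substitute $y_i=e_ie_i^T$. Since $s_i=I-2y_i$ and $I$ drops out of every
commutator,
\begin{equation}\label{Eq:RankOne}
P_w^{(k)}=\sum_j c_j\,e_{j_k}e_{j_1}^T.
\end{equation}

\begin{lemma}\label{Lm:Degree}
Two real polynomials of degree at most $d$ are equal if they agree at all
points having at most $d$ nonzero coordinates.
\end{lemma}

\begin{proof}
A monomial of their difference involves at most $d$ variables, and it
would survive when all the other variables are set to zero.
\end{proof}

\begin{theorem}[\cite{BPT}]\label{Th:Main}
\begin{equation}\label{Eq:Main}
\det P_w^{(k)}=\sum c_{j^{(1)}}\cdots c_{j^{(n)}}
\vol(e_{j^{(1)}_1},\dots,e_{j^{(n)}_1})
\vol(e_{j^{(1)}_k},\dots,e_{j^{(n)}_k}),
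\end{equation}
where the sum is over all paths $j^{(1)},\dots,j^{(n)}$ with
$j^{(1)}_k<\dots<j^{(n)}_k$.
\end{theorem}

\begin{proof}
Regard the $c_j$ in \eqref{Eq:RankOne} and \eqref{Eq:Main} as independent
real variables; a polynomial identity in them stays true in any
commutative real algebra. If $N<n$, the matrix is singular and the sum is
empty, so let $N\ge n$.

Both sides of \eqref{Eq:Main} have degree at most $n$. By Lemma
\ref{Lm:Degree} we may assume that $c$ vanishes outside $n$ distinct paths
$j^{(1)},\dots,j^{(n)}$, numbered so that
$j^{(1)}_k\le\dots\le j^{(n)}_k$. Let $A$ and $B$ be the $n\times n$
matrices whose $t$-th columns are $e_{j^{(t)}_1}$ and $e_{j^{(t)}_k}$,
respectively. Then
\begin{equation*}
P_w^{(k)}=B\diag(c_{j^{(1)}},\dots,c_{j^{(n)}})A^T,\qquad
\det P_w^{(k)}=c_{j^{(1)}}\cdots c_{j^{(n)}}\det A\det B.
\end{equation*}
If the ends $j^{(t)}_k$ are distinct, this is the only term left in
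\eqref{Eq:Main}. Otherwise no term is left, and $\det B=0$.
\end{proof}

The theorem can be restated in terms of graphs. The {\em $k$-weight}
$W(p,q)$ of a directed edge $(p,q)$ is the sum of $c_j$ over all paths
from $p$ to $q$. A {\em DOOMB} (discrete oriented one-dimensional manifold
with boundary, in the terminology of \cite{BPT}) is a directed graph on
$1,\dots,N$, loops allowed, in which no two edges have the same beginning
or the same end. Its components are thus oriented chains and cycles.

\begin{ThPrime}
\begin{equation*}
\det P_w^{(k)}=\sum W(p_1,q_1)\cdots W(p_n,q_n)
\vol(e_{p_1},\dots,e_{p_n})\vol(e_{q_1},\dots,e_{q_n}),
\end{equation*}
where the sum is over all DOOMBs $\{(p_1,q_1),\dots,(p_n,q_n)\}$ with $n$
edges.
\end{ThPrime}

\begin{proof}
Renumbering the edges multiplies both volumes by the same sign, so take
$q_1<\dots<q_n$. Writing out each $W(p_t,q_t)$ gives the terms of
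\eqref{Eq:Main} whose paths have distinct beginnings. In the other terms
of \eqref{Eq:Main} the first volume is zero.
\end{proof}

\begin{remark}
Write $(-2)^k(1-\tau_k)\cdots(1-\tau_2)=\sum_\sigma a_k(\sigma)\sigma$,
composing permutations from right to left. Then \eqref{Eq:DefU} reads
$u_j=\sum_\sigma a_k(\sigma)w_{j_{\sigma(1)},\dots,j_{\sigma(k)}}$. In
\cite{BPT} the $u_j$ also arise as the coefficients of the commutator
expansion, but are printed with $a_k(\sigma^{-1})$. The inverse is a slip.
Indeed, let $n=N=2$, let the angle between $e_1$ and $e_2$ be $\pi/4$, and
let $w_{121}=1$ be the only nonzero weight. Then
$\det[s_1,[s_2,s_1]]=-16$. The printed rule gives $u_{211}=-u_{121}=16$
and no other nonzero $u_j$, which would make the sum \eqref{Eq:Main} zero.
The proof of Theorem \ref{Th:Main} computes the determinant of
\eqref{Eq:RankOne} for an arbitrary array $c$, so it does not depend on
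this point.
\end{remark}

For $k=1$ one defines $P_w^{(1)}=\sum_i w_i(I-s_i)$. This is
\eqref{Eq:RankOne} with $c_i=2w_i$, and the proof above gives

\begin{ThOne}
\begin{equation*}
\det P_w^{(1)}=2^n\sum_{i_1<\dots<i_n}w_{i_1}\cdots w_{i_n}
\vol^2(e_{i_1},\dots,e_{i_n}).
\end{equation*}
\end{ThOne}

Now let $k$ be even. Reading all words backwards changes the sign of each
of the $k-1$ brackets in Lemma \ref{Lm:Comm}. Hence
$u_{j_k,\dots,j_1}=-u_{j_1,\dots,j_k}$ and $W(q,p)=-W(p,q)$. By
\eqref{Eq:RankOne}, the bilinear form $(P_w^{(k)}x,y)$ has the
skew-symmetric matrix
\begin{equation}\label{Eq:RankTwo}
S=\sum_{p<q}W(p,q)\,(e_pe_q^T-e_qe_p^T).
\end{equation}
So the determinant vanishes for odd $n$. For $n=2m$ put
$\Pf P_w^{(k)}=\Pf S$. Recall the standard rule
$\Pf(EDE^T)=\det E\,\Pf D$, valid for $n\times n$ matrices with $D$
skew-symmetric.

\begin{ThEven}
If $n=2m$, then
\begin{equation*}
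\Pf P_w^{(k)}=\sum W(p_1,q_1)\cdots W(p_m,q_m)
\vol(e_{p_1},e_{q_1},\dots,e_{p_m},e_{q_m}),
\end{equation*}
where the sum is over all sets of $m$ disjoint pairs $p_t<q_t$ in
$\{1,\dots,N\}$.
\end{ThEven}

\begin{proof}
As before, let $N\ge n$, and regard the $W(p,q)$ with $p<q$ as real
variables. Both sides have degree at most $m$, so by Lemma \ref{Lm:Degree}
we may keep only $m$ distinct pairs $(p_t,q_t)$. Then $S=EDE^T$, where $E$
has the columns $e_{p_1},e_{q_1},\dots,e_{p_m},e_{q_m}$ and $D$ is block
diagonal with the blocks
$W(p_t,q_t)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Thus $\Pf S=\det E\prod_tW(p_t,q_t)$. If the pairs are disjoint, this is
the only term left in the sum. Otherwise no term is left, and $\det E=0$.
\end{proof}

Exchanging $p_t$ and $q_t$ does not change a term. So the sum over
directed matchings in \cite{BPT} must be read with one choice of
directions for each matching; allowing all choices multiplies it by $2^m$.

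\section{The $A_n$ case}

As an illustration we recover the two classical theorems. These deductions
are not new; cf.\ \cite{BPT,MO}. The formulas for the determinant of
\eqref{Eq:RankOne} and the Pfaffian of \eqref{Eq:RankTwo} were proved
without using the lengths of the vectors. We apply them to
$g_{pq}=f_q-f_p$, where $0\le p,q\le n$ and $f_0=0$. For $p\ne q$ these
are the roots of $A_n$ with the $0$-th coordinate deleted.

\begin{lemma}\label{Lm:Tree}
$\vol(g_{p_1q_1},\dots,g_{p_nq_n})=0$ unless the edges $(p_t,q_t)$ form a
tree on $0,\dots,n$. For a tree directed away from $0$ the volume is
$\sgn(q_1,\dots,q_n)$.
\end{lemma}

\begin{proof}
A cycle gives a linear dependence. In a tree, add to the vector of each
edge the vectors of all edges between it and $0$, treating the farthest
edges first. The result is $\vol(f_{q_1},\dots,f_{q_n})$.
\end{proof}

\subsection{$k=1$: Kirchhoff's theorem}

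The Laplacian matrix with edge weights $w_{pq}$, with its $0$-th row and
column deleted, is $\sum_{p<q}w_{pq}g_{pq}g_{pq}^T$. By \eqref{Eq:Main}
and Lemma \ref{Lm:Tree}, its determinant is the sum, over all trees on
$0,\dots,n$, of the products of their edge weights.

\subsection{$k=2$: Masbaum--Vaintrob theorem}

Let $n=2m$, and let $\lambda_{pqr}$, $0\le p,q,r\le n$, be skew-symmetric
in all indices. The matrix of \cite{MV}, with its $0$-th row and column
deleted, is
\begin{equation*}
T=\Bigl(\sum_{r=0}^n\lambda_{pqr}\Bigr)_{p,q=1}^n
=\sum_{p<q<r}\lambda_{pqr}\,(g_{pq}g_{pr}^T-g_{pr}g_{pq}^T).
\end{equation*}
Hence $\Pf T$ is the sum, over all sets of $m$ triples, of the terms
\begin{equation*}
\lambda_{p_1q_1r_1}\cdots\lambda_{p_mq_mr_m}
\vol(g_{p_1q_1},g_{p_1r_1},\dots,g_{p_mq_m},g_{p_mr_m}).
\end{equation*}
A term depends neither on the order of the triples nor on the order inside
a triple. By Lemma \ref{Lm:Tree} it vanishes unless the triples connect
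all $2m+1$ vertices, that is, form a $3$-tree. Order a $3$-tree so that
each $p_t$ is $0$ or lies in an earlier triple. Counting vertices shows
that $q_t$ and $r_t$ are then new, so the volume is
$\sgn(q_1,r_1,\dots,q_m,r_m)$.

The sign used in \cite{MV} is $\sgn(a_1,\dots,a_n)$, where
$(0\,a_1\dots a_n)$ is the product of the cycles
$(p_1\,q_1\,r_1)\cdots(p_m\,q_m\,r_m)$. The two signs agree, because the
$t$-th factor inserts the adjacent pair $q_t,r_t$ after $p_t$, and moving
an adjacent pair is an even permutation.

\section{The case of arbitrary rank $1$ operators}

The extension found in \cite{Burman} has the same proof. Take any vectors
$e_i,\alpha_i\in V$, $1\le i\le N$, and put $M_i=e_i\alpha_i^T$. Let
$M=\sum_j z_jM_{j_k}\cdots M_{j_1}$ be a finite linear combination in
which paths $j$ of all lengths $k\ge1$ may occur. Then
$M=\sum_{p,q}W(p,q)\,e_q\alpha_p^T$, where now $W(p,q)$ is the sum of
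$z_j(\alpha_{j_2},e_{j_1})\cdots(\alpha_{j_k},e_{j_{k-1}})$ over all paths
from $p$ to $q$.

\begin{theorem}[\cite{Burman}]
Write $\det(xI-M)=x^n+\sum_{r=1}^n(-1)^r\mu_rx^{n-r}$. Then
\begin{equation*}
\mu_r=\sum W(p_1,q_1)\cdots W(p_r,q_r)
\det\bigl((\alpha_{p_a},e_{q_b})\bigr)_{a,b=1}^r,
\end{equation*}
where the sum is over all DOOMBs $\{(p_1,q_1),\dots,(p_r,q_r)\}$ with $r$
edges.
\end{theorem}

\begin{proof}
Regard the $W(p,q)$ as real variables. The coefficient $\mu_r$ is the sum
of the principal $r$-minors of $M$. So both sides vanish if $r>N$, and
both have degree at most $r$. For $r\le N$, Lemma \ref{Lm:Degree} lets us
keep only $r$ distinct edges $(p_t,q_t)$. Then $M=BCA^T$, where $A$ and
$B$ are the $n\times r$ matrices with columns $\alpha_{p_t}$ and
$e_{q_t}$, and $C=\diag(W(p_t,q_t))$.

If the columns of $B$ are independent, then $M$ maps $V$ into their span
and acts there by the matrix $CA^TB$. Therefore
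$\mu_r=\det C\det(A^TB)$, and by continuity this holds for every $B$. If
the edges form a DOOMB, this is the only term left in the sum. Otherwise
no term is left, and $A^TB$ has two equal rows or columns.
\end{proof}

\end{document}
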